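# A short proof of the Wang–Zhu theorem on isometric embeddings via the heat kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhu proved that a corrected heat kernel embedding of a closed Riemannian manifold can be truncated and perturbed to a canonical isometric embedding. We give a short proof by carrying out the construction in the metric $g/t$. There the heat kernel map approaches one Gaussian model, and all constants are uniform. No embedding or perturbation theorem is assumed. The proof also removes the hypothesis $k+\alpha<l+\frac12$, lowers the target dimension to $O(t^{-n/2})$, and characterises the embedding by a linear normalisation.

## 1. Introduction

Let $(M,g)$ be a smooth, closed, connected Riemannian $n$-manifold, and fix $0<\alpha<1$. Write $\Delta=\nabla^i\nabla_i$, and write $du\cdot du$ for the metric induced by a map $u$. We regard $\mathbb R^q$ as a subspace of $\mathbb R^\infty:=\ell^2$, with orthogonal projection $\Pi_q$.

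Given a metric $g'$, let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta_{g'}$, with real orthonormal eigenfunctions $\phi_j$. The heat kernel map is
$$
\Psi_{t,g'}=\sqrt{2t}\,(4\pi t)^{n/4}\big(e^{-\lambda_jt/2}\phi_j\big)_{j\ge1}:M\to\ell^2 .
$$

### Previous results

Bérard, Besson and Gallot [BBG] showed that $\Psi_{t,g}$ induces the metric $g+O(t)$. For each $l\ge1$, Wang and Zhu [WZ, Theorem 1] constructed canonical embeddings $\tilde\Psi_t$ inducing $g+O(t^l)$. They then proved the following. Suppose that
$$
k\ge2,\qquad k+\alpha<l+\tfrac12,\qquad t^{-n/2-\rho}\le q\le\infty\quad(\rho>0\text{ fixed}).
$$
For small $t$, the map $\Pi_q\tilde\Psi_t$ can be perturbed to a unique $C^{k,\alpha}$ isometric embedding $I_t:M\to\mathbb R^q$, and
$$
\|I_t-\tilde\Psi_t\|_{C^{k,\alpha}(g)}=O\big(t^{\,l+\frac12-\frac{k+\alpha}2}\big).\tag{1}
$$
Translates of an isometric embedding are isometric, so "unique" refers to a normalisation. In [WZ] it means the unique small fixed point of an intrinsic iteration due to Günther [G].

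I know of no other proof. Su's conformal extension [Su] follows the same scheme and also needs $k+\alpha<l+\frac12$. The short accounts of Günther's method in [Y, P2] treat one fixed free map on a torus, reached by a noncanonical reduction, and do not give this theorem.

### The result

For a symmetric 2-tensor $h$, let $(\beta h)_j=\nabla^ih_{ij}-\frac12\nabla_j\operatorname{tr}h$ be the Bianchi operator.

**Theorem.** *Let $l\ge1$ and $k\ge2$ be integers. There are positive constants $t_0,K,C,c,\delta$, depending only on $g,l,k,\alpha$, such that the following hold.*

**(i)** *There is a unique polynomial $g_t=g+\sum_{j=1}^{l-1}t^jh_j$, with smooth symmetric 2-tensors $h_j$, such that $\tilde\Psi_t:=\Psi_{t,g_t}$ satisfies*
$$
d\tilde\Psi_t\cdot d\tilde\Psi_t=g+O(t^l)\quad\text{in every }C^r .
$$
*The map $\tilde\Psi_t$ is an embedding for $0<t\le t_0$.*

**(ii)** *For $0<t\le t_0$ and $Kt^{-n/2}\le q\le\infty$, there is a $C^{k,\alpha}$ isometric embedding $I_t:(M,g)\to\mathbb R^q$ with*
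$$
\|I_t-\tilde\Psi_t\|_{C^{k,\alpha}(g)}\le C\,t^{\frac12-\frac{k+\alpha}2}\big(t^l+e^{-ctq^{2/n}}\big).\tag{2}
$$

**(iii)** *Put $\gamma=g/t$ and $u=t^{-1/2}\Pi_q\tilde\Psi_t$. Then $I_t$ is the only isometric immersion of the form $\sqrt t\,(u+v)$ with $\|v\|_{C^{2,\alpha}(\gamma)}\le\delta$ and*
$$
v(x)\in\operatorname{span}\{\nabla_iu(x),\nabla_i\nabla_ju(x)\}\ \text{ for all }x,\qquad
2\beta(\nabla^2u\cdot v)=(1+\operatorname{Ric})(du\cdot v).\tag{N}
$$
*Here $\beta$ and the Ricci endomorphism are those of $\gamma$.*

The family $\tilde\Psi_t$ is the one in [WZ]. If $q\ge t^{-n/2-\rho}$, then $tq^{2/n}\ge t^{-2\rho/n}$, so (ii) applies for small $t$ and gives (1). The theorem therefore contains Theorem 1 of [WZ], with (N) as the normalisation. Remark 1 recovers their normalisation as well.

The construction is canonical in the same sense as theirs: the only choice is the eigenbasis. If $q=\infty$ or $\lambda_q<\lambda_{q+1}$, another choice changes $u$ by an orthogonal map. By (iii), it changes $I_t$ by the same map.

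### What is new

The simplification comes from solving the nonlinear problem at the length scale $\sqrt t$ of the heat kernel.

| Step | In [WZ] | Here |
|---|---|---|
| Freeness | Case-by-case jet computations, an angle lemma, block matrix inversion | A nonzero polynomial has positive Gaussian $L^2$ norm |
| Truncation | Summing derivative bounds for eigenfunctions | Comparing times $t$ and $t/2$ |
| Perturbation | Günther's scheme is quoted and negative powers of $t$ are balanced | One uniform lemma, proved in full |
| Injectivity | A contradiction argument using expansions of a normalised kernel | Taylor's formula and the Gaussian limit |

The statement is also stronger. No relation between $k$ and $l$ is needed. In particular $l=1$ is allowed, so the uncorrected map of [BBG] can itself be perturbed to an isometry. The dimension $Kt^{-n/2}$ has the optimal order (Remark 2), and (N) is local and linear.

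Several ingredients are borrowed. The recursion for (i) is that of [WZ], modelled on [Don]. The pointwise inverse $E$ below is Nash's [N], and the cancellation (10) is Günther's [G]. Using $\beta$ as a gauge goes back to DeTurck; the analogy with Günther's trick is noted in [P2]. Rescaling is used for almost isometric embeddings in [Po], the limiting jets of $\Psi_{t,g}$ are computed in [Z], and a uniform Nash construction under bounded geometry appears in [P1].

## 2. Standard tools

We use three textbook facts. Throughout, $t$ is small, and constants do not depend on $t$ or $q$.

**Weyl's law** gives $\lambda_j(g)\ge cj^{2/n}$. By the min–max principle, such a bound holds uniformly for metrics near $g$. Since the $C^r$ norms of $\phi_j$ grow at most polynomially in $\lambda_j$, the heat kernel maps are smooth.

**The heat kernel expansion** ([MP], [BGV, Chapter 2]). Let $g_s$ be a smooth family of metrics, with $s$ in a compact box in some $\mathbb R^m$. Let $\sigma_s(x,y)$ be the squared distance and $H_s=\sum_{j\ge0}e^{-\lambda_jt}\phi_j(x)\phi_j(y)$ the heat kernel. Then
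$$
(4\pi t)^{n/2}H_s(t,x,y)=e^{-\sigma_s(x,y)/4t}\,U(s,t,x,y)+O(t^\infty)\tag{3}
$$
in every $C^r(M\times M)$, uniformly in $s$. The function $U$ is smooth up to $t=0$ and satisfies $U(s,0,x,x)=1$. It is supported near the diagonal, where $\sigma_s$ is smooth.

Here $U$ is a cut-off Borel sum of the usual coefficients, and uniformity in $s$ comes with the usual proof. Indeed, the coefficients solve transport equations along geodesics, so they are smooth in $s$. The parametrix therefore solves the heat equation up to a uniform $O(t^\infty)$. Duhamel's formula gives (3), because $e^{t\Delta_x}$ contracts the sup norm and commutes with all powers of the elliptic operator $\Delta_x+\Delta_y$.

**Schauder theory**, applied in the metric $\gamma=g/t$. Write $\|\cdot\|_m$ for the $C^{m,\alpha}(\gamma)$ norm. Hölder quotients are taken by parallel transport over distances at most $1$, and $\mathbb R^q$ carries its Euclidean norm. By Cauchy–Schwarz, product estimates are independent of $q$.

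For a map $w$ and a covariant 2-tensor $h$, we have $|\nabla^jw|_\gamma=t^{j/2}|\nabla^jw|_g$ and $|\nabla^j(h/t)|_\gamma=t^{j/2}|\nabla^jh|_g$. Hence
$$
\|w\|_{C^{k,\alpha}(g)}\le Ct^{-\frac{k+\alpha}2}\|w\|_k,\qquad \|h/t\|_k\le C\|h\|_{C^{k,\alpha}(g)}.\tag{4}
$$
A $g$-orthonormal frame at $p$ gives $\gamma$-normal coordinates $x=\exp_p(\sqrt t\,\xi)$. In them, $\gamma$ tends smoothly to the Euclidean metric on bounded sets, uniformly in $p$.

The operator $A=\Delta_\gamma-1$ on tensors is elliptic, self-adjoint and negative definite. It is therefore injective on distributions and maps $C^{k,\alpha}$ onto $C^{k-2,\alpha}$. Moreover,
$$
\|T\|_k\le C\|AT\|_{k-2}\qquad(k\ge2).\tag{5}
$$
To see this, apply the interior Schauder estimates [DN] in the coordinates above to get $\|T\|_k\le C(\|AT\|_{k-2}+\sup|T|)$. At a maximum of $|T|^2$ we have $\langle\Delta T,T\rangle\le0$, so $\sup|T|\le\sup|AT|$.

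## 3. Proof of (i)

By definition,
$$
\Psi_{t,g_s}(x)\cdot\Psi_{t,g_s}(y)=2t(4\pi t)^{n/2}\big(H_s(t,x,y)-\operatorname{vol}(g_s)^{-1}\big).\tag{6}
$$
Apply $\partial_{x^i}\partial_{y^j}$ at $x=y$. There $\sigma_s$ and its first derivatives vanish, and $\partial_{x^i}\partial_{y^j}\sigma_s=-2(g_s)_{ij}$. By (3),
$$
d\Psi_{t,g_s}\cdot d\Psi_{t,g_s}=\big(Ug_s+2t\,d_xd_yU\big)\big|_{x=y}+O(t^\infty)=g_s+tG(s,t)+O(t^\infty),
$$
where the tensor $G$ is smooth up to $t=0$.

Take $g_s=g+\sum s_jh_j$ and substitute $s_j=t^j$. For $1\le j<l$, the coefficient of $t^j$ is $h_j$ plus the coefficient of $t^{j-1}$ in $G$. The latter is unchanged if we set $s_j=\dots=s_{l-1}=0$, so it depends only on $g,h_1,\dots,h_{j-1}$. There is thus exactly one successive choice of $h_1,\dots,h_{l-1}$ that makes the error $O(t^l)$.

For small $t$, the resulting map is an immersion. It is injective because eigenfunctions separate points. ∎

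## 4. The heat kernel map at its own scale

From now on, tensor operations refer to $\gamma$. For a map $u:M\to\mathbb R^q$, define at each point
$$
P_u:\mathbb R^q\to T^*M\oplus S^2T^*M,\qquad P_uv=(du\cdot v,\ 2\nabla^2u\cdot v).
$$
The map $u$ is *free* if $P_uP_u^*>0$.

**Lemma 1.** *Let $g_s$, $0\le s\le s_0$, be a smooth curve of metrics with $g_0=g$, and put $F=t^{-1/2}\Psi_{t,g_t}$. For small $t$:*

- **(a)** $\|F\|_m\le C_m$ *for every $m$;*
- **(b)** $P_FP_F^*\ge\kappa$ *for a constant $\kappa>0$;*
- **(c)** $|F(x)-F(y)|^2=4(1-e^{-\tau^2/4})+O(\sqrt t)$ *uniformly on $M\times M$, where $\tau=\operatorname{dist}_\gamma(x,y)$;*
- **(d)** $\|F-\Pi_qF\|_m\le C_me^{-ctq^{2/n}}$ *for all $m$ and $q$.*

*Proof.* By (3) and (6),
$$
F(x)\cdot F(y)=2e^{-\sigma_t(x,y)/4t}\,U(t,t,x,y)+O(t^{n/2})\quad\text{in every }C^r.\tag{7}
$$
On all of $M\times M$ we have $\sigma_t/t=(1+O(t))\tau^2$ and $U=1+O(t+\sqrt t\,\tau)$. Thus $F(x)\cdot F(y)=2e^{-\tau^2/4}+O(\sqrt t)$, which gives (c).

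Now put $x=\exp_p(\sqrt t\,\xi)$ and $y=\exp_p(\sqrt t\,\eta)$. By Taylor's formula, $\sigma_t/t\to|\xi-\eta|^2$ and $U\to1$, with all derivatives on bounded sets and uniformly in $p$. In the same sense, (7) gives
$$
F(\xi)\cdot F(\eta)\longrightarrow 2e^{-|\xi-\eta|^2/4}=2\pi^{-n/2}\int_{\mathbb R^n}e^{i\omega\cdot(\xi-\eta)}e^{-|\omega|^2}\,d\omega .
$$
For a real polynomial $Z$, apply $Z(\partial_\xi)Z(\partial_\eta)$ at the origin:
$$
|Z(\partial)F(p)|^2\longrightarrow2\pi^{-n/2}\int_{\mathbb R^n}|Z(i\omega)|^2e^{-|\omega|^2}\,d\omega .
$$
The limit is finite, which gives (a). It is also a positive definite quadratic form on the finite-dimensional space of polynomials of degree at most $2$. This gives (b), because $P_F^*(a,b)=(a^i\partial_i+2b^{ij}\partial_i\partial_j)F$ at $p$.

For (d), let $F'=(t/2)^{-1/2}\Psi_{t/2,g_t}$. Part (a), applied at time $t/2$ to the curve $s\mapsto g_{2s}$, bounds $\|F'\|_m$. The components satisfy $F_j=2^{n/4}e^{-\lambda_jt/4}F'_j$. Hence
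$$
\|F-\Pi_qF\|_m\le2^{n/4}e^{-\lambda_{q+1}t/4}\|F'\|_m,
$$
and Weyl's law finishes the proof. ∎

## 5. A uniform perturbation lemma

**Lemma 2.** *Given $k\ge2$ and $\Lambda>0$, there are $\epsilon_0,\delta,C>0$, independent of small $t$ and of $q\le\infty$, with the following property. Let $u:M\to\mathbb R^q$ be smooth and let $f$ be a symmetric 2-tensor, with*
$$
\|u\|_{k+2}\le\Lambda,\qquad P_uP_u^*\ge\Lambda^{-1},\qquad\|f\|_k\le\epsilon_0 .
$$
*Then exactly one $v$ with $\|v\|_2\le\delta$ satisfies* (N) *and*
$$
d(u+v)\cdot d(u+v)=du\cdot du+f .
$$
*Moreover, $\|v\|_k\le C\|f\|_k$.*

*Proof.* **The linear equation.** Put $E=P_u^*(P_uP_u^*)^{-1}$. The hypotheses give $\|E\|_k\le C$. At each point, $E(a,b)$ is the unique vector $v$ in the span of the $\nabla_iu$ and $\nabla_i\nabla_ju$ with $P_uv=(a,b)$.

For a 1-form $a$, put $(Da)_{ij}=\nabla_ia_j+\nabla_ja_i$. Commuting covariant derivatives gives
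$$
\beta Da=\Delta a+\operatorname{Ric}a,\qquad [\Delta,D]a=\operatorname{Rm}*\nabla a+\nabla\operatorname{Rm}*a,
$$
where $*$ denotes a sum of contractions. The curvature of $\gamma$ and each of its derivatives are bounded uniformly in $t$.

If $P_uv=(a,b)$, the product rule gives
$$
Lv:=du\cdot dv+dv\cdot du=Da-b .
$$
When $Lv=h$, we get $\beta h=\Delta a+\operatorname{Ric}a-\beta b$. The second condition in (N), namely $\beta b=a+\operatorname{Ric}a$, is then equivalent to $Aa=\beta h$. So for $v\in C^{2,\alpha}$ and $h\in C^{1,\alpha}$, the conditions $Lv=h$ and (N) together are equivalent to
$$
v=Rh:=E(a,b),\qquad\text{where }\ a=A^{-1}\beta h,\quad b=Da-h.\tag{8}
$$

To estimate $R$, put $S=\Delta-D\beta$. In (8) we have, as distributions,
$$
Aa=\beta h,\qquad Ab=h-Sh+[\Delta,D]a .
$$
Apply (5) first to $a$ and then to $b$. This gives
$$
\|Rh\|_k\le C\big(\|h\|_{k-1}+\|Sh\|_{k-2}\big)\tag{9}
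$$
whenever the right side is finite. In particular, $\|Rf\|_k\le C\|f\|_k$.

**The quadratic term.** Let $h=dv\cdot dv$. Then $\beta h=\Delta v\cdot dv$. Since $\Delta\nabla_iv=\nabla_i\Delta v+\operatorname{Ric}_i^m\nabla_mv$, the third derivatives of $v$ cancel in $Sh$:
$$
(Sh)_{ij}=2\nabla^m\nabla_iv\cdot\nabla_m\nabla_jv-2\Delta v\cdot\nabla_i\nabla_jv+\operatorname{Ric}_i^mh_{mj}+\operatorname{Ric}_j^mh_{im}.\tag{10}
$$
By mollification, (10) holds in the sense of distributions for every $v\in C^2$. Thus (9) gives $\|R(dv\cdot dv)\|_k\le C\|v\|_k^2$, with no loss of derivatives. By polarisation, the symmetric bilinear map $Q(v,w)=\frac12R(dv\cdot dw+dw\cdot dv)$ satisfies
$$
\|Q(v,w)\|_k\le B_k\|v\|_k\|w\|_k .
$$
The same holds with $2$ in place of $k$.

**The contraction.** The equation to be solved is $Lv=f-dv\cdot dv$. By (8), this equation together with (N) is equivalent to
$$
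v=Rf-Q(v,v).
$$
Note that $Q(v,v)-Q(w,w)=Q(v+w,v-w)$. If $\|Rf\|_k\le1/(8B_k)$, the right side therefore maps the ball $\|v\|_k\le1/(4B_k)$ to itself, with Lipschitz constant at most $\frac12$. Its fixed point satisfies $\|v\|_k\le2\|Rf\|_k$.

The same Lipschitz estimate in $C^{2,\alpha}$ gives uniqueness in the ball $\|v\|_2\le\delta:=1/(4B_2)$. The fixed point lies in this ball if $\epsilon_0$ is small. ∎

## 6. Proof of (ii) and (iii)

Put
$$
F=t^{-1/2}\tilde\Psi_t,\qquad u=\Pi_qF,\qquad f=\gamma-du\cdot du,\qquad\varepsilon=t^l+e^{-ctq^{2/n}},
$$
with $c$ from Lemma 1(d). Taking $t_0$ small and $K$ large makes $\varepsilon$ as small as we wish.

By Lemma 1(a), (b) and (d), the map $u$ satisfies the hypotheses of Lemma 2 with a fixed $\Lambda$. By (i) and (4), we have $\|\gamma-dF\cdot dF\|_k\le Ct^l$. Hence $\|f\|_k\le C\varepsilon$, by Lemma 1(a) and (d).

Lemma 2 now gives a unique small $v$ satisfying (N) such that $J=u+v$ is an isometric immersion of $(M,\gamma)$. It also gives
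$$
\|J-F\|_k\le\|v\|_k+\|u-F\|_k\le C\varepsilon .
$$
Thus $I_t=\sqrt t\,J$ is an isometric immersion of $(M,g)$. It has the uniqueness property (iii), and (4) gives (2).

It remains to prove that $J$ is injective. We have $|\nabla^2J|\le B$ for a constant $B$ independent of $t$ and $q$. Let $\tau=\operatorname{dist}_\gamma(x,y)>0$.

- If $\tau\le1/B$, Taylor's formula along a minimising geodesic gives $|J(x)-J(y)|\ge\tau-B\tau^2/2>0$.
- If $\tau\ge1/B$, Lemma 1(c) bounds $|F(x)-F(y)|$ below by a positive constant for small $t$. Since $|J-F|\le C\varepsilon$, we get $J(x)\ne J(y)$ for small $\varepsilon$.

As $M$ is compact, $I_t$ is an embedding. This completes the proof of the theorem. ∎

## 7. Two remarks

**Remark 1 (the normalisation of [WZ]).** Wang and Zhu take their resolvents in the fixed metric $g$. As in Section 5, this yields a splitting $dw\cdot dw=Da(w)-b(w)$, where $a$ and $b$ are bounded quadratic maps on $C^{k,\alpha}(g)$ that do not depend on $t$. Our estimates cover any such splitting.

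Let $q\ge t^{-n/2-\rho}$, and use $C^{k,\alpha}(g)$ norms. By (i), (4) and Lemma 1(d), the metric defect $f'=tf$ of $\Pi_q\tilde\Psi_t$ is $O(t^l)$. The pointwise inverse for this map is $E'=t^{-1/2}E$. Rescaling the bound $\|E\|_k\le C$ gives
$$
\|E'(a,b)\|\le Ct^{-\frac{k+\alpha}2}\big(\|a\|+\sqrt t\,\|b\|\big).
$$
So the map $w\mapsto-E'(a(w),b(w)+f')$ has Lipschitz constant at most $\frac12$ on a ball of radius $c't^{(k+\alpha)/2}$. It moves the origin by $O(t^{l+1/2-(k+\alpha)/2})$, and hence preserves this ball for small $t$ if $k+\alpha<l+\frac12$.

Its unique fixed point in the ball gives an isometric immersion satisfying (1), which is injective by the argument of Section 6. The hypothesis $k+\alpha<l+\frac12$ thus comes from taking the resolvent at scale $1$ instead of scale $\sqrt t$.

**Remark 2 (the order of the dimension is optimal).** Our embedding satisfies $|I_t-\tilde\Psi_t|\le C\varepsilon\sqrt t\le\sqrt t$. Suppose that any map into $\mathbb R^q\subset\ell^2$ lies uniformly within $\sqrt t$ of $\tilde\Psi_t$. Then $|F-\Pi_qF|\le1$. Since $|F|^2\to2$ by (7), we get $|\Pi_qF|^2\ge1-o(1)$. On the other hand, orthonormality gives
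$$
\int_M|\Pi_qF|^2\,d\mathrm{vol}_{g_t}\le2(4\pi t)^{n/2}q .
$$
Hence $q\ge c't^{-n/2}$ for small $t$.

## References

[BBG] P. Bérard, G. Besson, S. Gallot, *Embedding Riemannian manifolds by their heat kernel*, Geom. Funct. Anal. 4 (1994), 373–398.

[BGV] N. Berline, E. Getzler, M. Vergne, *Heat Kernels and Dirac Operators*, Springer, 1992.

[Don] S. K. Donaldson, *Scalar curvature and projective embeddings, I*, J. Differential Geom. 59 (2001), 479–522.

[DN] A. Douglis, L. Nirenberg, *Interior estimates for elliptic systems of partial differential equations*, Comm. Pure Appl. Math. 8 (1955), 503–538.

[G] M. Günther, *On the perturbation problem associated to isometric embeddings of Riemannian manifolds*, Ann. Global Anal. Geom. 7 (1989), 69–77.

[MP] S. Minakshisundaram, Å. Pleijel, *Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds*, Canad. J. Math. 1 (1949), 242–256.

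[N] J. Nash, *The imbedding problem for Riemannian manifolds*, Ann. of Math. 63 (1956), 20–63.

[P1] A. Petrunin, *Tubed embeddings*, arXiv:2402.16195.

[P2] A. Petrunin, *Nash's theorem via Günther's trick*, arXiv:2606.13564.

[Po] J. W. Portegies, *Embeddings of Riemannian manifolds with heat kernels and eigenfunctions*, arXiv:1311.7568.

[Su] Z. Su, *Conformal embeddings via heat kernel*, arXiv:2202.02665.

[WZ] X. Wang, K. Zhu, *Isometric embeddings via heat kernel*, J. Differential Geom. 99 (2015), 497–538; arXiv:1305.5613.

[Y] D. Yang, *Gunther's proof of Nash's isometric embedding theorem*, arXiv:math/9807169.

[Z] K. Zhu, *High-jet relations of the heat kernel embedding map and applications*, arXiv:1308.0410.
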